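\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Per}{\operatorname{Per}}
\DeclareMathOperator*{\LIM}{LIM}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Twisted recurrence via interpolation and differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the twisted multiple recurrence theorem of Bulinski and Fish, in both its combinatorial and its ergodic form. The theorem says that if $B\subset\bZ^d$ has positive density and $\Gamma$ is a semigroup generated by polynomial walks, then for some $k\geq 1$ the set $B-B$ meets every orbit $\Gamma v$, $v\in k\bZ^d$, that lies in no affine hyperplane. The original proof rests on the spectral theorem and on Weyl's equidistribution theorem. We use neither, and we use no ergodic theorem. Lagrange interpolation gives a polynomial curve in the orbit, and a short induction shows that an average along this curve vanishes unless there is a periodic vector. Finite generation of $\Gamma$ turns out to be unnecessary.
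\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The upper Banach density of a set $B\subset\bZ^d$ is
\[
d^*(B)=\limsup_{N\to\infty}\ \sup_{x\in\bZ^d}\frac{|B\cap(x+[0,N)^d)|}{N^d}.
\]
When it is positive, the difference set $B-B$ must meet many sparse algebraic sets. For $d=1$ it contains a non-zero square, by a theorem of Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sa}. For $d\geq 5$, Magyar \cite{Mag} found an integer $k\geq1$ such that every sufficiently large multiple of $k$ is the squared length of a vector in $B-B$.

\subsection{Earlier work on twisted patterns}
Bj\"orklund and Fish \cite{BjF}, and then Bj\"orklund and Bulinski \cite{BjB}, obtained analogues of Magyar's theorem for characteristic polynomials and indefinite quadratic forms. They showed that $B-B$ meets the orbits of the relevant symmetry group, using deep equidistribution theorems for random walks on tori. Bulinski and Fish \cite{BF} saw that for groups generated by unipotents one can average along a polynomial sequence instead, and that the action then need not be linear. Their result is the subject of this paper.

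Later work has concentrated on bounding $k$ in terms of the density, under additional hypotheses. This is done in \cite{BF2} for unipotent actions, again through the spectral theorem and Weyl's theorem, and in \cite{CS} for a variant in which one element of $\operatorname{SL}_d(\bZ)$ moves several vectors. We do not address such bounds.

\subsection{The theorem for non-linear actions}
The terminology comes from \cite{BF}.

\begin{mydef}
Let $\Gamma$ be a semigroup of maps $\bZ^d\to\bZ^d$. A \emph{polynomial walk} in $\Gamma$ is a map $s:\bZ_{\geq0}\to\Gamma$ such that $s(0)=\Id$ and the coordinates of $s(n)x$ are polynomials in $(n,x)$ with rational coefficients. We say that $\Gamma$ is \emph{generated by polynomial walks} if each of its elements is a product of values of polynomial walks in $\Gamma$. A subset of $\bR^d$ is \emph{hyperplane-fleeing} if no proper affine subspace contains it.
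\end{mydef}

\begin{thm}\label{thm:comb}
Let $B\subset\bZ^d$ have $d^*(B)>0$ and let $m\geq1$. There is an integer $k=k(B,m)\geq1$ with the following property. If $\Gamma$ is generated by polynomial walks and $v_1,\dots,v_m\in k\bZ^d$ have hyperplane-fleeing $\Gamma$-orbits, then there are $\gamma_1,\dots,\gamma_m\in\Gamma$ and $b\in B$ with
\[
\gamma_1v_1,\dots,\gamma_mv_m\in B-b.
\]
\end{thm}

This is \cite[Theorem 1.13]{BF}, except that there the walks have integer coefficients and finitely many of them must generate $\Gamma$. It has the following consequences, which are Theorems 1.5, 1.10 and 1.14 of \cite{BF}.

\begin{corol}\label{cor:unip}
Let $d\geq2$, and let $\Gamma\leq\operatorname{GL}_d(\bZ)$ be generated by unipotents and act irreducibly on $\bR^d$. Then the conclusion of Theorem~\ref{thm:comb} holds for all $v_1,\dots,v_m\in k\bZ^d$.
\end{corol}

\begin{corol}\label{cor:poly}
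Let $P\in\bZ[t]$ satisfy $P(0)=0$ and $\deg P\geq2$. Let $F$ be either $x-P(y)$ on $\bZ^2$ or $xy-P(z)$ on $\bZ^3$, and let $B$ be a subset of its domain with $d^*(B)>0$. For each $m\geq1$ there is $q\geq1$ such that any $m$ multiples of $q$ lie in $F(B-b)$ for some $b\in B$.
\end{corol}

\subsection{Ergodic formulation}
We deduce Theorem~\ref{thm:comb} from the following statement, which extends \cite[Theorem 1.15]{BF} in the same way.

\begin{thm}\label{thm:erg}
Let $T:\bZ^d\curvearrowright(X,\mu)$ be a probability preserving action, let $B\subset X$ be measurable, and let $m\geq1$ and $\epsilon>0$. There is an integer $k\geq1$ with the following property. If $\Gamma$ is generated by polynomial walks and $v_1,\dots,v_m\in k\bZ^d$ have hyperplane-fleeing $\Gamma$-orbits, then there are $\gamma_1,\dots,\gamma_m\in\Gamma$ with
\[
\mu(B\cap T^{-\gamma_1v_1}B\cap\dots\cap T^{-\gamma_mv_m}B)>\mu(B)^{m+1}-\epsilon .
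\]
\end{thm}

The plan of the proof is that of \cite{BF}: find a polynomial curve in each orbit, approximate the averages along all such curves by one function, and finish with Jensen's inequality. The simplification lies in the first two steps.

In \cite{BF} the curve comes from a descending chain of spaces of affine functions, followed by a substitution of rapidly growing powers. Here it is given by an interpolation formula (Lemma~\ref{lem:curve}). Interpolating parameters in this way is a familiar idea in affine algebraic geometry; compare the treatment of $\mathbb{A}^1$-richness in \cite{AFKKZ}.

The averages are handled in \cite{BF} by spectral measures, Weyl's theorem and an expansion in rational eigenfunctions. Proposition~\ref{prop:key} replaces all of these. Its closest relative is Bergelson's Hilbert space proof of the Furstenberg--S\'ark\"ozy theorem \cite{Be96}, from which we take the use of van der Corput differencing for vectors \cite{Be87}; see \cite{BM,EKN} for accounts of differencing in terms of positive definite functions and invariant means. That proof splits the space into periodic and totally ergodic parts and applies the mean ergodic theorem. In $\bZ^d$ a vector may be periodic in some directions only, so the splitting would have to be repeated. The device that avoids this here is to discard the kernel of the averaging operator, after which the induction has to produce just one non-zero vector. Norm convergence of the averages, which \cite{BF} also establishes, is neither needed nor proved.

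Apart from elementary Hilbert space and measure theory, the only fact we import is the existence of a Banach limit.

\section{Constructing polynomial curves in orbits}

We call a polynomial $p(n)=a_0+a_1n+\dots+a_Dn^D$ with $a_j\in\bZ^d$ \emph{spanning} if $a_1,\dots,a_D$ span $\bR^d$.

\begin{lemma}\label{lem:curve}
If $\Gamma$ is generated by polynomial walks and $v\in k\bZ^d$ has a hyperplane-fleeing orbit, then there is a spanning polynomial $p$ with $p(n)\in\Gamma v\cap k\bZ^d$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_d\in\Gamma$ so that the vectors $\gamma_iv-v$ span $\bR^d$. Each $\gamma_i$ equals $w_i(1)$ for a polynomial walk $w_i$ in $\Gamma$: if $\gamma_i=s_1(n_1)\cdots s_l(n_l)$, take $w_i(t)=s_1(n_1t)\cdots s_l(n_lt)$. Put
\[
r(t)=w_1(\ell_1(t))\cdots w_d(\ell_d(t))\,v,\qquad\text{where}\quad \ell_i(t)=\binom{t}{i}^2\binom{d-t}{d-i}^2 .
\]
The polynomial $\ell_i$ maps $\bZ$ into $\bZ_{\geq0}$, equals $1$ at $i$, and vanishes at the other points of $\{0,\dots,d\}$. So $r$ is a polynomial that maps $\bZ_{\geq0}$ into $\Gamma v$, with $r(0)=v$ and $r(i)=\gamma_iv$. Write $r(t)=v+\sum_{j\geq1}c_jt^j$ with $c_j\in\bQ^d$. The span of the $c_j$ contains every $\gamma_iv-v$, so it is $\bR^d$. Take $p(n)=r(Kn)$, where the integer $K\geq1$ is such that all $Kc_j$ lie in $k\bZ^d$.
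\end{proof}

\section{Averages along polynomial curves}

Fix a Banach limit, that is, a shift-invariant linear functional $\LIM$ on bounded real sequences $(x_n)_{n\geq0}$ with $\inf x_n\leq\LIM_nx_n\leq\sup x_n$ (see \cite[Section III.7]{Con}). Let $T$ be an action of $\bZ^d$ by orthogonal operators on a real Hilbert space $H$. For a polynomial $p$ with coefficients in $\bZ^d$, define an operator $A_p$ on $H$ by
\begin{equation}\label{eq:def}
\langle A_pf,g\rangle=\LIM_n\,\langle T^{p(n)}f,g\rangle\qquad(f,g\in H).
\end{equation}
It is immediate that $\|A_p\|\leq1$, that $A_p$ commutes with $T$, and that $A_p$ preserves every closed $T$-invariant subspace. For $f\in H$ let
\[
\Per(f)=\{a\in\bZ^d \mid T^{qa}f=f\text{ for some integer }q\geq1\}.
\]
This is a subgroup of $\bZ^d$ which contains every integer vector in its rational span.

\begin{prop}\label{prop:key}
Let $p(n)=a_0+a_1n+\dots+a_Dn^D$. If $A_p\neq0$, then $a_1,\dots,a_D\in\Per(g)$ for some non-zero $g\in H$.
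\end{prop}

\begin{proof}
We induct on $D$, for all actions at once. The case $D=0$ is trivial, so let $D\geq1$. Replacing $H$ by the non-zero invariant subspace $(\ker A_p)^\perp$, we may assume that $A_p$ is injective.

Put $p_h(n)=p(n+h)-p(n)$. We claim that $A_{p_h}\neq0$ for some $h\geq1$. Otherwise take any $u\neq0$ and set $u_n=T^{p(n)}u$. Then $\LIM_n\langle u_{n+h},u_n\rangle=\langle A_{p_h}u,u\rangle=0$ for all $h\geq1$. Expanding the square and using shift invariance gives
\[
0\leq\LIM_n\|u_{n+1}+\dots+u_{n+N}-NA_pu\|^2=N\|u\|^2-N^2\|A_pu\|^2,
\]
which is false for large $N$ because $A_pu\neq0$.

Fix such an $h$. By induction there is $f\neq0$ such that $\Per(f)$ contains the coefficients of $n,\dots,n^{D-1}$ in $p_h$. The coefficient of $n^{j-1}$ is $jha_j$ plus an integer combination of $a_{j+1},\dots,a_D$. Hence $a_D,a_{D-1},\dots,a_2$ lie in $\Per(f)$ in turn. Choose $q\geq1$ such that $qa_2,\dots,qa_D$ all fix $f$. Since $q$ divides $(n+q)^j-n^j$, we have
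\[
T^{p(n+q)}f=T^{qa_1}T^{p(n)}f\qquad\text{for all }n,
\]
and \eqref{eq:def} and shift invariance give $A_pf=T^{qa_1}A_pf$. So $g=A_pf$ is fixed by $qa_1$. It is also fixed by $qa_2,\dots,qa_D$, as $A_p$ commutes with $T$, and it is non-zero, as $A_p$ is injective.
\end{proof}

Let $H_k$ be the space of vectors fixed by $k\bZ^d$, and let $P_k$ be the orthogonal projection onto $H_k$.

\begin{corol}\label{cor:approx}
For every $f\in H$ and $\delta>0$ there is $k\geq1$ such that $\|A_pf-P_kf\|<\delta$ for every spanning polynomial $p$ with $p(\bZ_{\geq0})\subset k\bZ^d$.
\end{corol}

\begin{proof}
Let $R$ be the closure of $\bigcup_kH_k$, which is an invariant subspace, and let $f'$ be the projection of $f$ onto $R$. Choose $k$ with $\operatorname{dist}(f',H_k)<\delta$. As $P_kf=P_kf'$, we have $\|f'-P_kf\|<\delta$.

Now let $p$ be as in the statement. A vector $g$ with $a_1,\dots,a_D\in\Per(g)$ has $\Per(g)=\bZ^d$ and so belongs to $R$. Proposition~\ref{prop:key}, applied to $R^\perp$, therefore shows that $A_p$ vanishes on $R^\perp$. Also $A_p$ is the identity on $H_k$. Thus $A_pf-P_kf=A_p(f'-P_kf)$, which has norm less than $\delta$.
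\end{proof}

\section{Proof of the recurrence theorems}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Let $H$ be the real space $L^2(X,\mu)$, with $T^vf=f\circ T^v$. Take $k$ from Corollary~\ref{cor:approx} for $f=\mathbf{1}_B$ and $\delta=\epsilon/m$. The function $g=P_kf$ is the conditional expectation of $f$ on the $k\bZ^d$-invariant sets, so $0\leq g\leq1$ and $\int fg^m=\int g^{m+1}\geq\mu(B)^{m+1}$ by Jensen's inequality.

Lemma~\ref{lem:curve} gives spanning polynomials $p_i$ with $p_i(\bZ_{\geq0})\subset\Gamma v_i\cap k\bZ^d$. The functions $f_i=A_{p_i}f$ satisfy $\|f_i-g\|_2<\epsilon/m$, and testing \eqref{eq:def} against indicator functions shows that $0\leq f_i\leq1$. Using \eqref{eq:def} in one variable at a time, we get
\begin{align*}
\LIM_{n_1}\cdots\LIM_{n_m}\,\mu\Big(B\cap\bigcap_{i=1}^mT^{-p_i(n_i)}B\Big)
&=\int f f_1\cdots f_m\,d\mu\\
&\geq\int fg^m\,d\mu-\sum_{i=1}^m\|f_i-g\|_1>\mu(B)^{m+1}-\epsilon.
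\end{align*}
Hence some $n_1,\dots,n_m$ give a measure greater than $\mu(B)^{m+1}-\epsilon$, and each $p_i(n_i)$ has the form $\gamma_iv_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
This is Furstenberg's correspondence \cite{Fur}. Let $T$ be the shift on $X=\{0,1\}^{\bZ^d}$ and let $E=\{x\mid x(0)=1\}$. Take growing cubes $Q_j$ in which the density of $B$ tends to $d^*(B)$, and let $\mu$ be a weak$^*$ limit point of the measures $|Q_j|^{-1}\sum_{b\in Q_j}\delta_{T^b\mathbf{1}_B}$. Then $\mu$ is invariant and $\mu(E)=d^*(B)$. Apply Theorem~\ref{thm:erg} to $E$ with $\epsilon=\mu(E)^{m+1}$. The open set $E\cap\bigcap_iT^{-\gamma_iv_i}E$ has positive measure, so it contains some $T^b\mathbf{1}_B$. This says that $b$ and all the $b+\gamma_iv_i$ belong to $B$.
\end{proof}

\begin{remark}
We also recover the assertion in \cite{BF} that $k=1$ works for an aperiodic Bohr set. Such a set is $B=\tau^{-1}(U)$, where $\tau$ is a homomorphism from $\bZ^d$ to a compact connected abelian group $G$ with dense image, and $U\subset G$ is non-empty and open. Let $\bZ^d$ act on $G$, with Haar measure, by translation. The closure of $\tau(q\bZ^d)$ has finite index in $G$, so it equals $G$, and every $H_q$ consists of constants. The proofs of Corollary~\ref{cor:approx} and Theorem~\ref{thm:erg} therefore allow $k=1$. The resulting open set $U\cap\bigcap_i(U-\tau(\gamma_iv_i))$ is non-empty, so it contains some $\tau(b)$.
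\end{remark}

\section{Proofs of Corollaries \ref{cor:unip} and \ref{cor:poly}}

These deductions follow \cite{BF} and are included for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:unip}]
If $u$ is unipotent, then $u^n=\sum_{j<d}\binom nj(u-\Id)^j$ is a polynomial walk, and likewise for $u^{-1}$. So $\Gamma$ is generated by polynomial walks. For $v\neq0$ the span of $\Gamma v-\Gamma v$ is invariant, and it is non-zero because $\bR v$ is not invariant. It is therefore $\bR^d$, and $\Gamma v$ is hyperplane-fleeing. Indices with $v_i=0$ impose no condition, since $0\in B-b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Take $k$ from Theorem~\ref{thm:comb}, and let $a\in\bZ$. The function $x-P(y)$ is preserved by the walk
\[
(x,y)\mapsto(x+P(y+n)-P(y),\,y+n).
\]
The orbit of $(ka,0)$ is $\{(ka+P(n),n)\mid n\geq0\}$. It lies on no line, and $F=ka$ on it. So $q=k$ works.

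The function $xy-P(z)$ is preserved by the walk
\[
s(n)(x,y,z)=\Big(x,\ y+\frac{P(z+nx)-P(z)}{x},\ z+nx\Big),
\]
in which the quotient is a polynomial, and by the walk $s'$ obtained by exchanging the roles of $x$ and $y$. Let $\Gamma$ be the semigroup they generate and let $v=(k,ka,0)$. The points $s(n)v$ affinely span the plane $x=k$, and one of them has $y\neq0$. A suitable $s'(n)$ moves that point off the plane. So $\Gamma v$ is hyperplane-fleeing, and $F=k^2a$ on it. Thus $q=k^2$ works.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013), 767--823.

\bibitem{Be87} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem{Be96} V. Bergelson, \emph{Ergodic Ramsey theory---an update}, in Ergodic theory of $\bZ^d$ actions, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 1--61.

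\bibitem{BM} V. Bergelson and J. Moreira, \emph{Van der Corput's difference theorem: some modern developments}, Indag. Math. 27 (2016), 437--479.

\bibitem{BjB} M. Bj\"orklund and K. Bulinski, \emph{Twisted patterns in large subsets of $\bZ^N$}, Comment. Math. Helv. 92 (2017), 621--640.

\bibitem{BjF} M. Bj\"orklund and A. Fish, \emph{Characteristic polynomial patterns in difference sets of matrices}, Bull. London Math. Soc. 48 (2016), 300--308.

\bibitem{BF} K. Bulinski and A. Fish, \emph{Twisted recurrence via polynomial walks}, arXiv:1706.07921 (2017).

\bibitem{BF2} K. Bulinski and A. Fish, \emph{Quantitative twisted patterns in positive density subsets}, Discrete Analysis 2024:1, 17 pp.

\bibitem{Con} J. B. Conway, \emph{A course in functional analysis}, 2nd ed., Graduate Texts in Mathematics 96, Springer, 1990.

\bibitem{CS} R. Cullman and S. Skinner, \emph{Primitive averages, directional expansivity, and quantitative twisted recurrence for ergodic $\bZ^d$-actions}, arXiv:2606.13166 (2026).

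\bibitem{EKN} N. Edeko, H. Kreidler and R. Nagel, \emph{A dynamical proof of the van der Corput inequality}, arXiv:2106.11835 (2021).

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{Mag} \'A. Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. 164 (2008), 251--263.

\bibitem{Sa} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. I}, Acta Math. Acad. Sci. Hungar. 31 (1978), 125--149.

\end{thebibliography}

\end{document}
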